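\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\per}{per}

\title[Permutation covering numbers]{Asymptotic values and growth of permutation covering numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The covering number $f(n,s)$ is the least size of a family of
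permutations of $n$ points such that every permutation agrees with some
member in at least $s$ positions. K\'ezdy and Snevily conjectured that
$f(n,2)=n$ for even $n$ and $f(n,2)>n$ for odd $n$, which would imply the
conjectures of Ryser and Brualdi on Latin squares. We prove the
asymptotic form of their conjecture: for large $n$,
$f(n,2)>n-n^{9/10}(\ln n)^2$, and hence $f(n,2)=(1+o(1))n$.
This improves the lower bound $3n/4$ of Hendrey and Wanless.
We also determine the order of growth in the covering problem of Cameron
and Wanless for every fixed $s$. For $3\le s\le n$ we prove
$f(n,s)\le200\,s!\,n\ln s$, so that $f(n,s)=\Theta_s(n)$; the earlier
upper bound had order $n\log n$. The first proof uses ordered assignment
potentials, and the second replaces a permutation by its profile of block
counts. The exact form of the K\'ezdy--Snevily conjecture is not proved
here.
\end{abstract}
\maketitle

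\section{Introduction}

Two permutations of $[n]=\{1,\ldots,n\}$ agree in a position if they have
the same image there. The covering number $f(n,s)$ measures how many
permutations must be chosen so that every permutation has at least $s$
agreements with one of them. Equivalently, it is the least size of a code
in $S_n$ whose covering radius in the Hamming metric is at most $n-s$.

Cameron and Wanless~\cite{CW} posed the problem of determining $f(n,s)$.
Their paper records the formula $f(n,1)=\lfloor n/2\rfloor+1$ of K\'ezdy
and Snevily, together with the conjecture of these authors that
\begin{equation}\label{eq:KS}
 f(n,2)=n\quad(n\text{ even}),\qquad f(n,2)>n\quad(n\text{ odd}).
\end{equation}
This conjecture implies Ryser's conjecture that Latin squares of odd
order have a transversal. It also implies Brualdi's conjecture that Latin
squares of order $n$ have a partial transversal of size $n-1$.
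Wanless and Zhang~\cite{WZ} proved $f(n,2)\le n+O(\log n)$.
Hendrey and Wanless~\cite{HW} proved $f(n,2)>3n/4$. For general $s$ they
obtained a lower bound linear in $n$ and the upper bound
$3\,s!\,(n-s)\log n$, valid for $s\le n-2$. As far as we know, these
bounds have not been improved. They leave open the leading constant for
$s=2$ and the order of growth for every fixed $s\ge3$.

We approach both questions with ideas from the work of Jiang, Jiang, Li,
Wang, and Zhang~\cite{JJLWZ} on chromatic villainy. Those authors identify
the repair distance of a complete multipartite graph with the covering
radius of a group that permutes blocks. They replace a rearrangement by
its \emph{profile}, an integer array of block counts with prescribed
margins, and they analyze the resulting assignment problem through
monotone row and column potentials. They do not consider $f(n,s)$, where
the code is arbitrary. We use ordered potentials to show that no small
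code covers, and profiles to construct small codes that do.

Our first result determines $f(n,2)$ asymptotically. For all sufficiently
large $n$, Theorem~\ref{two:main} gives
\[
 f(n,2)>n-n^{9/10}(\ln n)^2 .
\]
With the bound of Wanless and Zhang, this yields $f(n,2)=(1+o(1))n$.
A general family differs from a Latin square in that several members can
pass through the same cell. We discard all such cells.
Lemma~\ref{two:fractional} shows that this costs nothing fractionally,
even for a family of $n$ permutations: once the potentials are ordered,
a single row or column refutes any proposed dual obstruction. The error
term arises only in passing from a fractional solution to a permutation.

For $3\le s\le n$, Theorem~\ref{gen:main} gives
\[
 \frac{s!\,n}{2es^2}<f(n,s)\le 200\,s!\,n\ln s .
\]
The upper bound is the new part. It shows that $f(n,s)=\Theta_s(n)$ for
every fixed $s$. Our code is sampled from a wreath product. The agreements
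of a permutation with the elements of this group are controlled by its
profile, and there are only $e^{O(n\log s)}$ profiles, against $n!$
permutations. This is what removes the factor $\log n$.

Much sharper estimates are known for Latin squares themselves.
Keevash, Pokrovskiy, Sudakov, and Yepremyan~\cite{KPSY} found partial
transversals of size $n-O(\log n/\log\log n)$, and
Montgomery~\cite{Mont} reached $n-1$ for large $n$. Those theorems assume
that each cell holds exactly one symbol, so they do not directly bound
$f(n,2)$.

Section~\ref{sec:prelim} fixes the terminology and recalls assignment
duality. Section~\ref{sec:two} treats two agreements, and
Section~\ref{sec:general} treats general $s$. The last section lists what
remains open.

\section{Cell multiplicities and assignment duality}\label{sec:prelim}

A \emph{cell} is a pair $(i,j)\in[n]^2$, lying in row $i$ and column $j$.
A \emph{line} is a row or a column. A \emph{matching} is a set of cells
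with at most one in each line. We identify a permutation $\pi$ with the
perfect matching $\{(i,\pi(i)):i\in[n]\}$. We write
$(x)_j=x(x-1)\cdots(x-j+1)$.

\begin{definition}[Agreements and covering numbers]
For $\pi,\sigma\in S_n$, put $\agr(\pi,\sigma)=|\pi\cap\sigma|$.
A family $\cF\subseteq S_n$ is an \emph{$s$-cover} if every $\pi\in S_n$
satisfies $\agr(\pi,\sigma)\ge s$ for some $\sigma\in\cF$.
The least size of an $s$-cover is $f(n,s)$.
\end{definition}

\begin{definition}[Multiplicities and rainbow matchings]
Fix $\cF\subseteq S_n$ with $|\cF|=m$. The \emph{multiplicity} of a cell
is the number of members of $\cF$ containing it. A cell is \emph{free} if
its multiplicity is zero, \emph{single} if it is one, and \emph{light} if
it is at most one. The \emph{color} of a single cell is the member of
$\cF$ containing it; free cells have no color. A matching is
\emph{rainbow} if its cells are light and its single cells have distinct
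colors.
\end{definition}

A rainbow perfect matching has at most one agreement with each member of
$\cF$. Its existence therefore shows that $\cF$ is not a $2$-cover.

\begin{lemma}\label{lem:line}
Every line has at least $n-m/2$ light cells, and its single cells have
distinct colors. Among any $\rho$ nonfree cells of a line, at least
$2\rho-m$ are single.
\end{lemma}
\begin{proof}
Each member of $\cF$ meets a line exactly once. Thus no color repeats in
the line, and its multiplicities sum to $m$. At most $m/2$ of them can
exceed one. If $h$ of the $\rho$ given cells are single, then
$h+2(\rho-h)\le m$.
\end{proof}

We need the minimum-cost form of assignment duality~\cite{Kuhn}.
It is linear programming duality for the perfect matching polytope of a
bipartite graph.

\begin{lemma}[Assignment duality]\label{lem:duality}
Let $G$ be a set of cells containing a perfect matching, with real costs
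$c_{ij}$ for $(i,j)\in G$. There are real potentials $u_1,\ldots,u_n$ and
$v_1,\ldots,v_n$ such that $u_i+v_j\le c_{ij}$ on $G$ and
$\sum_iu_i+\sum_jv_j$ equals the least cost of a perfect matching in $G$.
\end{lemma}

\section{Two agreements and the K\'ezdy--Snevily conjecture}\label{sec:two}

Throughout this section, put
\[
 t=\lfloor n^{9/10}(\ln n)^2\rfloor,\qquad \ell=10^{-5}\,t^3/n^2 .
\]
Except in Lemma~\ref{two:fractional}, we assume that $n$ is sufficiently
large and that $\cF\subseteq S_n$ has size $m\le n-t$.

\begin{theorem}\label{two:main}
For all sufficiently large $n$, every family of at most $n-t$
permutations of $[n]$ has a rainbow perfect matching. Consequently,
\[
 f(n,2)>n-n^{9/10}(\ln n)^2
 \qquad\text{and}\qquad f(n,2)=(1+o(1))n .
\]
\end{theorem}

The upper bound in the last assertion is due to Wanless and
Zhang~\cite{WZ}. Our proof finds an almost perfect rainbow matching and
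completes it with colors set aside in advance. This two-stage scheme is
standard for rainbow problems; see~\cite{APS,MPS,KPSY}. The new step is
Lemma~\ref{two:fractional}, which supplies the fractional solution when
the light cells are irregularly distributed.

\subsection{Almost perfect matchings and reserved colors}

The two stages are the following propositions.

\begin{proposition}\label{two:almost}
There is an absolute constant $C$ with the following property. If $E$ is
a set of cells with at most $t/4$ in each line, then some rainbow matching
disjoint from $E$ has size at least $n-Cnt^{-1/3}(\ln n)^4$.
\end{proposition}

\begin{proposition}\label{two:reserve}
There is a set $\Sigma$ of at most $t/4$ colors with the following
property. If some rainbow matching of size at least $n-\ell$ uses no
color of $\Sigma$, then there is a rainbow perfect matching.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{two:main}]
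Take $\Sigma$ from Proposition~\ref{two:reserve}, and let $E$ consist of
the single cells with a color in $\Sigma$. Each line has at most $t/4$
cells of $E$. Since
\[
 \frac{nt^{-1/3}(\ln n)^4}{t^3/n^2}
 =n^3t^{-10/3}(\ln n)^4=O\bigl((\ln n)^{-8/3}\bigr),
\]
Proposition~\ref{two:almost} gives a rainbow matching of size at least
$n-\ell$ that avoids $\Sigma$. A rainbow perfect matching therefore
exists, and so $f(n,2)>n-t$. The bound $f(n,2)\le n+O(\log n)$
of~\cite{WZ} gives the asymptotic formula.
\end{proof}

\subsection{Ordered potentials}

For a nonnegative matrix $x$ indexed by the cells, the \emph{load} of a
color is the sum of $x$ over the single cells of that color. The next
lemma holds for every $n$.

\begin{lemma}[Fractional rainbow matching]\label{two:fractional}
Let $d\ge0$ and $m\le n-2d$. Let $E$ be a set of cells with at most $d$
in each line. There is a doubly stochastic matrix, supported on the light
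cells outside $E$, in which every color has load at most one.
\end{lemma}
\begin{proof}
Let $G$ be the set of light cells outside $E$. By Lemma~\ref{lem:line},
every line has at least $n-m/2-d\ge n/2$ cells of $G$. Hall's theorem
shows that $G$ contains a perfect matching.

Suppose the assertion fails. The convex hull of the load vectors of the
perfect matchings in $G$ is then disjoint from the closed convex set
$\{y\in\mathbb R^{\cF}:y\le\mathbf1\}$. Strict separation gives numbers
$\lambda_\sigma\ge0$, for $\sigma\in\cF$, with the following property.
If free cells cost zero and single cells of color $\sigma$ cost
$\lambda_\sigma$, then every perfect matching in $G$ costs more than
$\sum_\sigma\lambda_\sigma$. The potentials of Lemma~\ref{lem:duality}
therefore satisfy
\begin{equation}\label{two:obstruction}
 \sum_iu_i+\sum_jv_j>\sum_{\sigma\in\cF}\lambda_\sigma\ge0 .
\end{equation}
Relabel the rows and the columns so that $u_1\ge\cdots\ge u_n$ and
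$v_1\ge\cdots\ge v_n$, and put
\[
 a=|\{j:u_1+v_j\le0\}|,\qquad a'=|\{i:u_i+v_1\le0\}|.
\]
Replacing every permutation by its inverse interchanges rows and columns,
so we may assume $a\le a'$.

We first bound the left side of~\eqref{two:obstruction}. Pair the first
$a$ columns with the last $a$ rows. Since $a\le a'$, each such pair has
$u_i+v_j\le u_i+v_1\le0$. Pair the remaining columns with the remaining
rows arbitrarily. Each of these pairs has $u_i+v_j\le u_1+v_j$, and this
is nonpositive when $j>n-a$. Hence
\begin{equation}\label{two:upper}
 \sum_iu_i+\sum_jv_j\le\sum_{a<j\le n-a}(u_1+v_j).
\end{equation}
By~\eqref{two:obstruction}, the sum on the right is nonempty, so $a<n/2$.

Now consider the cells $(1,j)$ with $j\le n-a$. For each of them
$u_1+v_j>0$, so none is a free cell of $G$. At least $n-a-d$ of them lie
outside $E$, and these are all nonfree. By Lemma~\ref{lem:line}, the
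number of single cells among the latter is at least
\[
 2(n-a-d)-m\ge n-2a .
\]
These single cells belong to $G$ and have distinct colors. If $(1,j)$ has
color $\sigma$, then $\lambda_\sigma\ge u_1+v_j$. Thus
$\sum_\sigma\lambda_\sigma$ is at least the sum of some $n-2a$ of the
numbers $u_1+v_j$ with $j\le n-a$. The smallest such sum is the right side
of~\eqref{two:upper}. This contradicts~\eqref{two:obstruction}.
\end{proof}

\subsection{Rounding the fractional solution}

A hypergraph is \emph{linear} if two distinct edges share at most one
vertex. We use the following case of a theorem of Molloy and Reed.

\begin{theorem}[Molloy--Reed~\cite{MR}]\label{two:MR}
There is an absolute constant $c$ such that the edges of every linear
$3$-uniform hypergraph of sufficiently large maximum degree $\Delta$ can
be partitioned into at most $\Delta+c\Delta^{2/3}(\ln\Delta)^4$ matchings.
\end{theorem}

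The freedom to forbid cells in Lemma~\ref{two:fractional} lets us spread
the fractional solution over many cells before applying this theorem.

\begin{proof}[Proof of Proposition~\ref{two:almost}]
Put $T=\lfloor t/4\rfloor$. We choose doubly stochastic matrices
$x^{(1)},\ldots,x^{(T)}$ successively. At step $k$, forbid the cells of
$E$ and every cell at which $x^{(1)}+\cdots+x^{(k-1)}$ is at least one.
That partial sum has line sums $k-1$, so at most $t/4+k-1\le t/2$ cells
are forbidden in each line. As $m\le n-t$, Lemma~\ref{two:fractional}
applies with $d=t/2$ and supplies $x^{(k)}$.

The matrix $y=x^{(1)}+\cdots+x^{(T)}$ is supported on light cells outside
$E$. Its line sums equal $T$, and its loads are at most $T$. Its entries
are less than two, since an entry stops increasing once it reaches one.

Select each cell independently with probability $y_{ij}/2$. The expected
number of selected cells is $T/2$ in each line and at most $T/2$ in each
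color. By Chernoff's inequality, each of these at most $3n$ counts differs
from its mean by more than $T^{2/3}$ with probability
$\exp(-\Omega(T^{1/3}))$. Fix an outcome in which no such deviation
occurs.

Form a $3$-uniform hypergraph with one edge for each selected cell. The
edge of a single cell consists of its row, its column, and its color. The
edge of a free cell consists of its row, its column, and a new vertex used
by no other edge. Any two of the three vertices determine the cell, so the
hypergraph is linear. It has at least $n(T/2-T^{2/3})$ edges, and its
maximum degree is within $T^{2/3}$ of $T/2$. By Theorem~\ref{two:MR}, it
has a matching of size at least
\[
 \frac{n(T/2-T^{2/3})}{T/2+O(T^{2/3}(\ln T)^4)}
 =n-O\bigl(nt^{-1/3}(\ln n)^4\bigr).
\]
The corresponding cells form a rainbow matching disjoint from $E$.
\end{proof}

\subsection{Completion by short augmenting paths}

Alon, Pokrovskiy, and Sudakov~\cite{APS} showed that a random set of color
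classes in a properly edge-colored complete graph has good expansion.
We need a version for the light cells, which we derive from the matrix
Bernstein inequality~\cite[Theorem~1.6]{Tropp}. That inequality concerns
independent real $n\times n$ random matrices $Z_\sigma$ with mean zero and
operator norm at most one. If both
$\sum_\sigma\mathbb E Z_\sigma Z_\sigma^{\mathsf T}$ and
$\sum_\sigma\mathbb E Z_\sigma^{\mathsf T}Z_\sigma$ have norm at most $V$,
then
\begin{equation}\label{two:bernstein}
 \Pr\Bigl(\Bigl\|\sum_\sigma Z_\sigma\Bigr\|\ge\theta\Bigr)
 \le2n\exp\Bigl(-\frac{\theta^2}{2(V+\theta/3)}\Bigr)
 \qquad(\theta>0).
\end{equation}

For a set $\Lambda$ of colors, let $H(\Lambda)$ consist of all free cells
and all single cells with a color in $\Lambda$.

\begin{lemma}\label{two:expansion}
There are disjoint sets $\Sigma_1,\ldots,\Sigma_4$, each of at most $t/16$
colors, such that the following hold for every $k\in[4]$ and every set $U$
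of at most $4\ell$ colors.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every line has at least $t/96-4\ell$ cells of
$H(\Sigma_k\setminus U)$.
\item If $X$ is a set of at least $t/128$ rows, then the cells of
$H(\Sigma_k\setminus U)$ in these rows meet at least $n/2+t/4$ columns.
The same holds with rows and columns interchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $p=t/(32n)$. Independently for each color, place it in one of the four
sets with probability $p$ each, and in none of them otherwise.

Every line has at least $(n+t)/2$ light cells, and its single cells have
distinct colors. The number of its cells in $H(\Sigma_k)$ therefore
dominates a binomial variable with mean at least $pn/2$. By Chernoff's
inequality, with probability $1-o(1)$ all these numbers are at least
$pn/3=t/96$, and every $|\Sigma_k|$ is at most $2pn=t/16$.
Deleting the colors of $U$ removes at most $4\ell$ cells from a line,
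which gives (i).

Let $A$ be the indicator matrix of the light cells, and let $P_\sigma$ be
the indicator matrix of the single cells of color $\sigma$. Let $B_k$ have
entry $p$ at each free cell, entry $1$ at each single cell with a color in
$\Sigma_k$, and entry $0$ elsewhere. Then
\[
 B_k-pA=\sum_{\sigma\in\cF}(\mathbf1_{\sigma\in\Sigma_k}-p)P_\sigma .
\]
Each $P_\sigma$ is the indicator matrix of a matching, so
\eqref{two:bernstein} applies with $V=pn$. Take
$\theta=3\sqrt{pn\ln n}$, which is at most $pn$. The probability
in~\eqref{two:bernstein} is at most $2n^{1-27/8}$. We can thus fix an
outcome with the preceding properties in which $\|B_k-pA\|\le\theta$ for
all four values of $k$.

To prove (ii), put $\eta=t/(8n)$. Let $Y$ be the set of columns with at
least $\eta|X|$ light cells in the rows of $X$. Counting the light cells
of these rows gives
\[
 |X|\,\frac{n+t}2\le|X||Y|+n\eta|X|,
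 \qquad\text{so}\qquad |Y|\ge\frac n2+\frac{3t}8 .
\]
Let $Y'$ consist of the columns of $Y$ having no cell of
$H(\Sigma_k\setminus U)$ in the rows of $X$. It suffices to show that
$|Y'|<t/8$.

Every nonzero entry of $B_k$ in $X\times Y'$ is at a single cell with a
color in $U$. There are at most $4\ell|X|$ such cells. Hence
\[
 4\ell|X|\ge\mathbf1_X^{\mathsf T}B_k\mathbf1_{Y'}
 \ge p\eta|X||Y'|-\theta\sqrt{|X||Y'|}.
\]
If $|Y'|\ge t/8$, divide by $|X||Y'|$ and use $|X|\ge t/128=pn/4$. This
gives
\[
 \frac{t^2}{256n^2}=p\eta
 \le\frac{32\ell}t+17\sqrt{\frac{\ln n}t}.
\]
The first term on the right is less than $t^2/(512n^2)$ by the definition
of $\ell$. The second is $o(t^2/n^2)$, because $t\ge n^{9/10}$. This
contradiction proves (ii) for rows. Transposition proves it for columns.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two:reserve}]
Let $\Sigma=\Sigma_1\cup\cdots\cup\Sigma_4$. Suppose that a rainbow
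matching $M$ satisfies $n-\ell\le|M|<n$ and uses at most $4\ell$ colors of
$\Sigma$. We show that there is a rainbow matching of size $|M|+1$ using
at most four additional colors of $\Sigma$. Starting from the matching in
the proposition, at most $\ell$ such steps are needed, so the hypothesis
on $M$ holds before each step.

Let $U$ be the set of colors of $\Sigma$ used by $M$, and write
$H_k=H(\Sigma_k\setminus U)$. Choose a row $i_0$ and a column $j_0$ not
met by $M$. By Lemma~\ref{two:expansion}(i), the cells of $H_1$ in row
$i_0$ lie in at least $t/96-5\ell\ge t/128$ columns met by $M$.
Let $X$ be the set of rows that $M$ matches to those columns. By (ii), the
cells of $H_2$ in the rows of $X$ meet a set $Y$ of at least $n/2+t/4$
columns.

Symmetrically, let $X^*$ be the set of columns that $M$ matches to rows
$i$ with $(i,j_0)\in H_4$. The cells of $H_3$ in the columns of $X^*$ meet
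a set $Y^*$ of at least $n/2+t/4$ rows.

Since $\ell<t/4$, more than $n/2$ cells of $M$ have their column in $Y$,
and more than $n/2$ have their row in $Y^*$. Some cell $(i_2,j_2)\in M$
has both properties. By the definitions of $Y$ and $Y^*$, there are cells
$(i_1,j_1),(i_3,j_3)\in M$ such that
\begin{equation}\label{two:walk}
 (i_0,j_1)\in H_1,\quad (i_1,j_2)\in H_2,\quad
 (i_2,j_3)\in H_3,\quad (i_3,j_0)\in H_4 .
\end{equation}

Direct these four cells from row to column, and direct the cells of $M$
from column to row. We obtain a directed walk from $i_0$ to $j_0$.
Deleting closed subwalks leaves a directed path, which is an augmenting
path for $M$. Augmenting along it adds at most four cells, all taken
from~\eqref{two:walk}. Those that are single have distinct colors, because
the sets $\Sigma_k$ are disjoint, and none of these colors is used by $M$.
The new matching is therefore rainbow.
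\end{proof}

\section{Covers with a prescribed number of agreements}\label{sec:general}

We now turn to $s\ge3$, where the question is the order of growth.

\begin{theorem}\label{gen:main}
For all integers $3\le s\le n$,
\[
 \frac{s!\,n}{2es^2}<f(n,s)\le200\,s!\,n\ln s .
\]
In particular, $f(n,s)=\Theta_s(n)$ for every fixed $s$.
\end{theorem}

The lower bound is the local lemma argument of Erd\H os and
Spencer~\cite{ES}, which Keevash and Ku~\cite{KK} applied to covering
radii. We include it for comparison and claim no novelty for it.
For the upper bound, independent uniform permutations give a cover of size
$O(s!\,n\log n)$, the order obtained in~\cite{HW}. We sample from a
subgroup instead. Describing a permutation by block counts with fixed
margins follows~\cite{JJLWZ}; for equal blocks, this description also
underlies the work of Dinitz, Hartman, and Soprunova~\cite{DHS}.

\subsection{Block profiles}

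In this subsection and the next, assume $n\ge4s^4$, and put
\[
 K=2s^2,\qquad b=\lfloor n/K\rfloor,\qquad N=Kb .
\]
Then $n-N<K\le b$. Identify $[N]$ with $\mathbb Z_K\times\mathbb Z_b$.
This divides the first $N$ rows, and the first $N$ columns, into $K$
\emph{blocks} of size $b$, indexed by the first coordinate.

\begin{definition}[Diagonals and profiles]
For $\alpha,\beta\in\mathbb Z_K$ and $z\in\mathbb Z_b$, the
\emph{diagonal} $D(\alpha,\beta,z)$ is the set of cells
\[
 \bigl\{\bigl((\alpha,x),(\beta,x+z)\bigr):x\in\mathbb Z_b\bigr\}.
\]
The \emph{profile} of $\pi\in S_n$ is the vector $w$ with entries
$w(D)=|\pi\cap D|$, indexed by the diagonals. A diagonal is
\emph{occupied} if $w(D)>0$. A set of diagonals is \emph{compatible} if no
two of them share a row block or a column block.
\end{definition}

The diagonals partition $[N]^2$, and there are $K^2b=KN$ of them. The
entries of a profile sum to at most $N$. The number of profiles is
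therefore at most
\begin{equation}\label{gen:count}
 \binom{KN+N}{N}\le\bigl(e(K+1)\bigr)^N .
\end{equation}

Let $\Gamma\le S_n$ consist of the permutations
\[
 (\alpha,x)\longmapsto(\tau(\alpha),x+z_\alpha),
\]
where $\tau$ permutes $\mathbb Z_K$ and each $z_\alpha$ lies in
$\mathbb Z_b$, extended by the identity outside $[N]$. Thus $\Gamma$ is
the wreath product $\mathbb Z_b\wr S_K$. Each $g\in\Gamma$ contains
exactly $K$ diagonals, and they are compatible. If $\pi$ has profile $w$,
then
\begin{equation}\label{gen:score}
 \agr(\pi,g)\ge w(g):=\sum_{D\subseteq g}w(D).
\end{equation}
The \emph{score} $w(g)$ depends on $\pi$ only through its profile.

\begin{proposition}\label{gen:probability}
Let $w$ be a profile whose entries are all at most $s-1$. If $g$ is
uniformly distributed on $\Gamma$, then
\[
 \Pr\bigl(w(g)\ge s\bigr)\ge\frac1{48\,s!}.
\]
\end{proposition}

\subsection{A score bound for every profile}

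Fix a permutation $\pi$ whose profile $w$ is as in
Proposition~\ref{gen:probability}. A \emph{witness} is a compatible set
$W$ of occupied diagonals such that $\sum_{D\in W}w(D)\ge s$, and such
that no proper subset of $W$ satisfies this inequality. Every witness has
between $2$ and $s$ elements. We show that witnesses are plentiful, and
that each occurs by itself with the expected probability.

\begin{lemma}\label{gen:witnesses}
The witnesses satisfy
\[
 \sum_W N^{-|W|}\ge\frac1{12\,s!}.
\]
\end{lemma}
\begin{proof}
Call an ordered $s$-tuple of cells of $\pi\cap[N]^2$ \emph{separated} if
its cells lie in distinct row blocks and distinct column blocks. At most
$n-N$ of the first $N$ rows are mapped outside the first $N$ columns, so
$|\pi\cap[N]^2|\ge N-b$. Each block contains at most $b$ cells of $\pi$.
Choosing the cells one at a time shows that the number of separated tuples
is at least
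\begin{equation}\label{gen:tuples}
 \prod_{i=0}^{s-1}(N-b-2ib)
 =N^s\prod_{i=0}^{s-1}\Bigl(1-\frac{2i+1}K\Bigr)
 \ge N^s\Bigl(1-\frac{s^2}K\Bigr)=\frac{N^s}2 .
\end{equation}
The diagonals through a separated tuple are $s$ compatible occupied
diagonals, so they include a witness.

Let $W$ be a witness of size $j$, and let $D_0\in W$ have the least
entry. By minimality, the other $j-1$ entries sum to at most $s-1$. Hence
\[
 \sum_{D\in W\setminus\{D_0\}}(w(D)-1)\le s-j .
\]
Each of those entries is thus at most $s-j+1$, and the same bound holds
for $w(D_0)$ because $j\ge2$. Using $h\le2^{h-1}$ for positive integers
$h$, we obtain
\[
 \prod_{D\in W}w(D)\le(s-j+1)2^{s-j}\le6\,(s-j)!\,.
\]
The last step is the inequality $(k+1)2^k\le6\,k!$, valid for every
integer $k\ge0$.

To form a separated tuple meeting every diagonal of $W$, choose the
positions of these $j$ diagonals, a cell of $\pi$ on each, and then the
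remaining cells. The number of such tuples is at most
\[
 (s)_j\,N^{s-j}\prod_{D\in W}w(D)\le6\,s!\,N^{s-j}.
\]
Sum over the witnesses and compare with~\eqref{gen:tuples}.
\end{proof}

For the next lemma we use the theorem of Egorychev and
Falikman~\cite{Ego,Fal}: a doubly stochastic matrix of order $h$ has
permanent at least $h!/h^h$.

\begin{lemma}\label{gen:alone}
For every witness $W$, the probability that the occupied diagonals
contained in $g$ are exactly those of $W$ is at least $N^{-|W|}/4$.
\end{lemma}
\begin{proof}
Put $j=|W|$ and $h=K-j$, so that $h\ge2$. Since $W$ is compatible, $g$
contains all its diagonals with probability $1/((K)_j\,b^j)\ge N^{-j}$.
Condition on this event. The remaining $h$ row blocks are matched
uniformly to the remaining $h$ column blocks, and their shifts $z_\alpha$
are uniform and independent.

For a remaining row block $\alpha$ and a remaining column block $\beta$,
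let $q_{\alpha\beta}$ be the proportion of $z\in\mathbb Z_b$ for which
$D(\alpha,\beta,z)$ is occupied. A block contains at most $b$ cells of
$\pi$, so every line of the matrix $Q=(q_{\alpha\beta})$ has sum at most
one. The conditional probability that $g$ contains no further occupied
diagonal is $\per(J-Q)/h!$, where $J$ is the all-one matrix of order $h$.

There is a doubly stochastic matrix $Q'\ge Q$. Indeed, the row deficits
and the column deficits of $Q$ have the same total. If that total is
positive, add to each entry the product of its two deficits divided by the
total. The matrix $(J-Q')/(h-1)$ is doubly stochastic, and therefore
\[
 \frac{\per(J-Q)}{h!}\ge\frac{\per(J-Q')}{h!}
 \ge\Bigl(1-\frac1h\Bigr)^h\ge\frac14 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gen:probability}]
The events in Lemma~\ref{gen:alone} are disjoint for distinct witnesses,
and each implies $w(g)\ge s$. By Lemma~\ref{gen:witnesses}, their
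probabilities sum to at least $1/(48\,s!)$.
\end{proof}

\subsection{The covering bounds}

We use the lopsided local lemma in the following form~\cite{ES,LS}.
Consider finitely many events, each stating that a uniformly random
permutation contains a prescribed matching. Suppose that each event has
probability at most $p$, and that its matching shares a line with the
matchings of at most $L$ of the events, itself included. If $epL\le1$,
then with positive probability none of the events occurs.

\begin{proof}[Proof of Theorem~\ref{gen:main}]
We begin with the upper bound for $n\ge4s^4$. Let $\cF_0$ consist of the
$N$ elements of $\Gamma$ of the form
$(\alpha,x)\mapsto(\alpha+\gamma,x+z)$, with $\gamma\in\mathbb Z_K$ and
$z\in\mathbb Z_b$. Every diagonal lies in a member of $\cF_0$. Thus
$\cF_0$ covers every permutation whose profile has an entry at least $s$.

Now choose
\[
 r=\bigl\lceil48\,s!\,N\ln\bigl(e(K+1)\bigr)\bigr\rceil
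\]
independent uniform elements of $\Gamma$. Fix a profile with all entries
at most $s-1$. By Proposition~\ref{gen:probability}, the probability that
all $r$ elements have score less than $s$ is strictly less than
$\exp(-r/(48\,s!))\le(e(K+1))^{-N}$. By~\eqref{gen:count}, there is an
outcome in which this happens for no such profile.
By~\eqref{gen:score}, the chosen elements together with $\cF_0$ form an
$s$-cover. For $s\ge3$ we have $\ln(e(2s^2+1))\le4\ln s$, so
\[
 f(n,s)\le N+r\le n+1+192\,s!\,n\ln s\le200\,s!\,n\ln s .
\]

Next suppose $s+2\le n<4s^4$. At least a third of the permutations of
$n-s\ge2$ points are derangements. A uniform element of $S_n$ therefore
has exactly $s$ agreements with a fixed permutation with probability at
least $1/(3\,s!)$. A union bound over the $n!\le n^n$ permutations gives
\[
 f(n,s)\le\lceil3\,s!\,n\ln n\rceil\le18\,s!\,n\ln s+1 .
\]
If $n\le s+1$, then $S_n$ itself is an $s$-cover of size at most $s!\,n$.
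This completes the proof of the upper bound.

For the lower bound, let $\cF\subseteq S_n$ have size
$m\le s!\,n/(2es^2)$. For each $\sigma\in\cF$ and each set of $s$ cells of
$\sigma$, take the event that a uniform permutation contains those cells.
Each event has probability $p=1/(n)_s$. It involves $2s$ lines, and each
line is involved in $m\binom{n-1}{s-1}$ events. With
$L=2sm\binom{n-1}{s-1}$, we have
\[
 epL=\frac{2esm}{(s-1)!\,n}\le1 .
\]
Some permutation thus has fewer than $s$ agreements with every member of
$\cF$, and $\cF$ is not an $s$-cover.
\end{proof}

\section{Concluding remarks}

The covering number $f(n,s)$ is linear in $n$ for every fixed $s$, and its
leading constant for $s=2$ is the one predicted by K\'ezdy and Snevily.
We have not proved the exact statement~\eqref{eq:KS}, which contains
Ryser's conjecture. Lemma~\ref{two:fractional} holds for $m=n$, so the
whole error in Theorem~\ref{two:main} comes from rounding and completion.
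A natural intermediate goal is to match the error term of Wanless and
Zhang.

\begin{question}
Is $f(n,2)=n+O(\log n)$?
\end{question}

For larger $s$, the bounds in Theorem~\ref{gen:main} differ by a factor
of order $s^2\ln s$, uniformly in $n$.

\begin{problem}
Decide whether $f(n,s)/n$ converges for each fixed $s\ge3$, and determine
its dependence on $s$ up to an absolute constant factor.
\end{problem}

\section*{Contributions and use of AI}

The arguments and the text of this paper were produced by an AI system.
No proof relies on computation.

\begin{thebibliography}{99}
\bibitem{APS}
N.~Alon, A.~Pokrovskiy, and B.~Sudakov,
Random subgraphs of properly edge-coloured complete graphs and long
rainbow cycles,
\emph{Israel J. Math.} \textbf{222} (2017), 317--331.

\bibitem{CW}
P.~J.~Cameron and I.~M.~Wanless,
Covering radius for sets of permutations,
\emph{Discrete Math.} \textbf{293} (2005), 91--109.

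\bibitem{DHS}
T.~Dinitz, M.~Hartman, and J.~Soprunova,
Tropical determinant of integer doubly-stochastic matrices,
\emph{Linear Algebra Appl.} \textbf{436} (2012), 1212--1227.

\bibitem{Ego}
G.~P.~Egorychev,
The solution of van der Waerden's problem for permanents,
\emph{Adv. Math.} \textbf{42} (1981), 299--305.

\bibitem{ES}
P.~Erd\H os and J.~Spencer,
Lopsided Lov\'asz local lemma and Latin transversals,
\emph{Discrete Appl. Math.} \textbf{30} (1991), 151--154.

\bibitem{Fal}
D.~I.~Falikman,
Proof of the van der Waerden conjecture regarding the permanent of a
doubly stochastic matrix,
\emph{Math. Notes} \textbf{29} (1981), 475--479.

\bibitem{HW}
K.~Hendrey and I.~M.~Wanless,
Covering radius in the Hamming permutation space,
\emph{European J. Combin.} \textbf{84} (2020), 103025.

\bibitem{JJLWZ}
J.~Jiang, Y.~Jiang, Y.~Li, L.~Wang, and A.~Zhang,
Exact and extremal values of chromatic villainy,
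arXiv preprint, October 2026.

\bibitem{KK}
P.~Keevash and C.~Y.~Ku,
A random construction for permutation codes and the covering radius,
\emph{Des. Codes Cryptogr.} \textbf{41} (2006), 79--86.

\bibitem{KPSY}
P.~Keevash, A.~Pokrovskiy, B.~Sudakov, and L.~Yepremyan,
New bounds for Ryser's conjecture and related problems,
\emph{Trans. Amer. Math. Soc. Ser. B} \textbf{9} (2022), 288--321.

\bibitem{Kuhn}
H.~W.~Kuhn,
The Hungarian method for the assignment problem,
\emph{Naval Res. Logist. Quart.} \textbf{2} (1955), 83--97.

\bibitem{LS}
L.~Lu and L.~Sz\'ekely,
Using Lov\'asz local lemma in the space of random injections,
\emph{Electron. J. Combin.} \textbf{14} (2007), R63.

\bibitem{MR}
M.~Molloy and B.~Reed,
Near-optimal list colorings,
\emph{Random Structures Algorithms} \textbf{17} (2000), 376--402.

\bibitem{Mont}
R.~Montgomery,
A proof of the Ryser--Brualdi--Stein conjecture for large even $n$,
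arXiv:2310.19779 (2023).

\bibitem{MPS}
R.~Montgomery, A.~Pokrovskiy, and B.~Sudakov,
Decompositions into spanning rainbow structures,
\emph{Proc. Lond. Math. Soc.} \textbf{119} (2019), 899--959.

\bibitem{Tropp}
J.~A.~Tropp,
User-friendly tail bounds for sums of random matrices,
\emph{Found. Comput. Math.} \textbf{12} (2012), 389--434.

\bibitem{WZ}
I.~M.~Wanless and X.~Zhang,
Transversals of Latin squares and covering radius of sets of permutations,
\emph{European J. Combin.} \textbf{34} (2013), 1130--1143.
\end{thebibliography}
\end{document}
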